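\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\EE}{\mathbb{E}}

\title{A $\sqrt3-1$ bound for Vizing's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\gamma(G\bx H)\ge(\sqrt3-1)\gamma(G)\gamma(H)>0.732\,\gamma(G)\gamma(H)$
for all finite graphs $G$ and $H$. The best previous constant was $2/3$, due to
Aliabadi and Krop. The result follows from three new inequalities involving the
packing number $\rho$, one of which is
$\gamma(G\bx H)\ge\frac34\gamma(G)\gamma(H)-\frac14\rho(G)\rho(H)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be finite, simple, nonempty graphs. We write $\gamma(G)$ for the
domination number and $G\bx H$ for the Cartesian product. A \emph{packing} is a
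set of vertices with pairwise disjoint closed neighborhoods, and $\rho(G)$ is the
largest size of a packing in $G$. Vizing's conjecture \cite{V} asserts that
$\gamma(G\bx H)\ge\gamma(G)\gamma(H)$.

\subsection*{Previous results}
Clark and Suen \cite{CS} proved $\gamma(G\bx H)\ge\frac12\gamma(G)\gamma(H)$.
Suen and Tarr \cite{ST} and Zerbib \cite{Z} added lower-order terms, and
Bre\v{s}ar \cite{B} proved
$\gamma(G\bx H)\ge\frac13(2\gamma(G)-\rho(G))\gamma(H)$. In 2026, Steiner \cite{S}
raised the universal constant from $1/2$ to $(5+\sqrt{73})/24\approx0.5643$, using
among other things a theorem of Hou and Lu \cite{HL}. Aliabadi and Krop \cite{AK}
then proved
\[
 \gamma(G\bx H)\ge\tfrac23\gamma(G)\gamma(H).
\]
They also showed that their inequalities and Steiner's together certify no more
than $2/3$ when the graph parameters are treated as free variables. To our
knowledge $2/3$ is the best constant known; see also the account in \cite{LMY}.

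\subsection*{New results}

\begin{theorem}\label{main}
For all graphs $G$ and $H$,
\[
 \gamma(G\bx H)\ge(\sqrt3-1)\,\gamma(G)\gamma(H).
\]
\end{theorem}

Throughout, unprimed parameters refer to $G$ and primed ones to $H$. Thus
$V=V(G)$, $V'=V(H)$, $\gamma=\gamma(G)$, $\gamma'=\gamma(H)$, $\rho=\rho(G)$ and
$\rho'=\rho(H)$.

\begin{theorem}\label{three}
For all graphs $G$ and $H$,
\begin{align}
 2\gamma(G\bx H)&\ge(\gamma+\rho)\gamma',\tag{A}\label{A}\\
 6\gamma(G\bx H)&\ge4\gamma\gamma'+\rho\gamma'+\rho'\gamma-2\rho\rho',\tag{B}\label{B}\\
 4\gamma(G\bx H)&\ge3\gamma\gamma'-\rho\rho'.\tag{C}\label{C}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{three}]
Put $x=\rho/\gamma$, $x'=\rho'/\gamma'$, $r=\sqrt{xx'}$ and
$\delta=\gamma(G\bx H)/(\gamma\gamma')$.
If $r\le2-\sqrt3$, then \eqref{C} gives $\delta\ge(3-r^2)/4\ge\sqrt3-1$.
If $2-\sqrt3\le r\le1/2$, then \eqref{B} and $x+x'\ge2r$ give
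$\delta\ge(2+r-r^2)/3$. This function is increasing on the interval and equals
$\sqrt3-1$ at its left end. If $r\ge1/2$, we may assume by symmetry that
$x\ge1/2$, and \eqref{A} gives $\delta\ge3/4$.
\end{proof}

\subsection*{Method and credit}
We use the partition and exchange argument of Clark and Suen \cite{CS}, and
estimates for dominating a subset that go back to Bre\v{s}ar \cite{B} and Steiner
\cite{S}. From Aliabadi and Krop \cite{AK} we take the idea of removing the closed
neighborhood of a packing before partitioning, and counting the layers over the
packing separately. We add three ingredients.
\begin{enumerate}
\item Project onto $H$ the part of the dominating set that lies over the neighbors
of a packing vertex of $G$. The nonisolated vertices of this projection can be
dominated at cost $1/2$ each. The isolated ones yield a saving in the Clark--Suen
count (Lemmas~\ref{clean} and~\ref{columns}).
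\item We remove packings from both factors at once (Lemma~\ref{master}).
\item We enlarge each packing to a random independent set, drawn from a set that
maximizes $3\gamma_G(S)-|S|$ (Lemma~\ref{random}). This handles the case of small
$\rho/\gamma$, which contains the regime identified in \cite{AK} as the obstacle
to going beyond $2/3$.
\end{enumerate}

Only two classical results are used without proof. Here $\nu$ denotes the
matching number.

\smallskip
\noindent\textbf{Ore's theorem} \cite{O}. \emph{A graph on $n$ vertices with no
isolated vertex has a dominating set of size at most $n/2$.}

\smallskip
\noindent\textbf{Gallai's lemma} (see \cite[Section 3.1]{LP}). \emph{If $F$ is a
connected graph and $\nu(F-v)=\nu(F)$ for every vertex $v$, then
$|V(F)|=2\nu(F)+1$.}

\section{Two lemmas about a single graph}

For $X\subseteq V$ write $N(X)=\bigcup_{x\in X}N(x)$ and $N[X]=X\cup N(X)$. For
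$S\subseteq V$ let $\gamma_G(S)$ be the least size of a set $X\subseteq V$ with
$S\subseteq N[X]$. Define
\[
 \varphi=\max_{S\subseteq V}\bigl(3\gamma_G(S)-|S|\bigr),\qquad
 \varphi_1=0,\quad\varphi_2=\rho,\quad\varphi_3=\varphi .
\]

\begin{lemma}\label{subset}
We have $2\rho\le\varphi\le\gamma+\rho$. Moreover, for every $S\subseteq V$,
\begin{align}
 k\gamma_G(S)&\le|S|+\varphi_k &&(k=1,2,3),\label{k}\\
 4\gamma_G(S)&\le t|S|+\varphi+(2-t)\rho &&(3/2\le t\le2).\label{t}
\end{align}
\end{lemma}

\begin{proof}
The cases $k=1,3$ of \eqref{k} are immediate. The case $k=2$ is from \cite{B,S},
and we recall the proof. Take a maximal family of disjoint pairs in $S$, each
dominated by a single vertex, and suppose it has $m$ pairs. The other $|S|-2m$
vertices of $S$ form a packing, so $2\gamma_G(S)\le2(|S|-m)\le|S|+\rho$.

It follows that $3\gamma_G(S)-|S|\le\gamma_G(S)+\rho\le\gamma+\rho$. Taking $S$ to
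be a maximum packing shows that $\varphi\ge2\rho$. Finally, add $4-2t$ times the
case $k=3$ of \eqref{k} to $3t-4$ times the case $k=2$. This gives
\[
 4\gamma_G(S)\le t|S|+\varphi+(2-t)\rho-(2t-3)(\varphi-2\rho),
\]
which implies \eqref{t}.
\end{proof}

A \emph{frame} in $G$ is a pair $(P,Q)$ of disjoint, possibly empty, vertex sets
such that $P$ is a packing and $P\cup Q$ is independent. For a frame we always
write $p=|P|$, $q=|Q|$ and
\[
 M=N(P),\qquad W=V\setminus N[P],\qquad L=N(Q)\setminus M,\qquad
 R=V\setminus N[P\cup Q].
\]
Thus $V=P\sqcup M\sqcup W$ and $W=Q\sqcup L\sqcup R$.

\begin{lemma}\label{random}
There are a fixed function $t:V\to[3/2,2]$ and a random frame $(P,Q)$ in $G$, with
$p$ and $q$ constant, such that
\begin{enumerate}
\item[(i)] $2p+q=\varphi$;
\item[(ii)] $\sum_{v\in Q}(2-t(v))\le p$ in every outcome;
\item[(iii)] $\EE\sum_{v\in Q\cap N(z)}t(v)\le3\Pr(z\in L)$ for every $z\in V$.
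\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be inclusion-minimal with $3\gamma_G(S)-|S|=\varphi$. Then
\begin{equation}\label{two}
 |N[z]\cap S|\le2\qquad\text{for every }z\in V.
\end{equation}
Otherwise, as in \cite{S}, deleting $N[z]$ from $S$ would lower $|S|$ by at least
$3$ and $\gamma_G(S)$ by at most $1$, contrary to the choice of $S$.

Let $F$ be the graph on $S$ in which distinct vertices are adjacent when their
closed neighborhoods in $G$ meet. By \eqref{two},
$\gamma_G(T)=|T|-\nu(F[T])$ for all $T\subseteq S$, and so
\[
 3\gamma_G(T)-|T|=2|T|-3\nu(F[T]).
\]
If $\nu(F-v)<\nu(F)$ for some $v$, then $T=S\setminus\{v\}$ would give the value
$\varphi+1$, which is impossible. So Gallai's lemma applies to every component of
$F$. Each component therefore has $2m+1$ vertices and matching number $m$, for
some $m\ge0$, and it contributes $2(2m+1)-3m=m+2$ to $\varphi$.

By \eqref{two}, the edges of $G[S]$ form a matching, and they are edges of $F$.
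Hence we can label the vertices of a component as $w,a_1,b_1,\dots,a_m,b_m$ so
that every edge of $G$ inside it has the form $a_ib_i$. In each component,
independently, do the following.
\begin{itemize}
\item If $m=0$, put $w$ into $P$.
\item If $m\ge1$, choose $x_i\in\{a_i,b_i\}$ for each $i$, and an index
$i_0\in\{1,\dots,m\}$, all uniformly and independently. Put $x_{i_0}$ into $P$.
Put $w$ and the $x_i$ with $i\ne i_0$ into $Q$. On this component let $t=3/2$ if
$m=1$, and $t=2-1/m$ if $m\ge2$.
\end{itemize}
Set $t=2$ on all other vertices. The set $P$ has one vertex in each component of
$F$, so it is a packing. The set $P\cup Q$ is independent by the choice of labels.
Each component contributes $1$ to $p$, exactly $m$ to $q$, and at most $1$ to the
sum in (ii). This proves (i) and (ii).

For (iii), fix $z\in V$. Note that $z\in L$ exactly when $N(z)$ meets $Q$ and
misses $P$. The set $N(z)\cap S$ has at most two vertices and lies in one
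component of $F$. There are three cases.

\emph{Case 1: $|N(z)\cap S|\le1$, or $N(z)\cap S=\{a_i,b_i\}$.} At most one
neighbor of $z$ lies in $P\cup Q$, so $|Q\cap N(z)|$ is the indicator of the event
$z\in L$. Now (iii) follows from $t\le2$.

\emph{Case 2: $N(z)\cap S$ consists of $w$ and one vertex of a pair $\{a_i,b_i\}$.}
Then
\[
 \EE|Q\cap N(z)|=1+\frac{m-1}{2m}=\frac{3m-1}{2m},\qquad
 \Pr(z\in L)=1-\frac1{2m}.
\]
So (iii) reads $t(3m-1)\le3(2m-1)$. This is an equality for $m=1$, and it holds
for $m\ge2$ because then $t=(2m-1)/m$.

\emph{Case 3: $N(z)\cap S$ consists of vertices from two different pairs.} Then
$m\ge2$ and
\[
 \EE|Q\cap N(z)|=\frac{m-1}{m},\qquad
 \Pr(z\in L)=\frac12\cdot\frac{m-1}{m}+\frac14\cdot\frac{m-2}{m}=\frac{3m-4}{4m}.
\]
So (iii) reads $4(2m-1)(m-1)\le3m(3m-4)$, which is equivalent to $m^2\ge4$.
\end{proof}

\section{Counting in the product}

Fix a minimum dominating set $D$ of $G\bx H$. For $g\in V$, $h\in V'$,
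$X\subseteq V$ and $Y\subseteq V'$, put
\[
 D_g=\{y:(g,y)\in D\},\qquad D^h=\{x:(x,h)\in D\},\qquad
 d(X,Y)=|D\cap(X\times Y)|.
\]
The fact that $D$ dominates $(g,h)$ can be written in either of the forms
\begin{equation}\label{dom}
 \bigl(g\in N[D^h]\ \text{ or }\ h\in N(D_g)\bigr),\qquad
 \bigl(h\in N[D_g]\ \text{ or }\ g\in N(D^h)\bigr).
\end{equation}

In this section $(P,Q)$ is any frame in $G$, and $(P',Q')$ is any frame in $H$,
with associated sets $M',W',L',R'$. Every definition and statement has a
\emph{mirror image}, obtained by exchanging the roles of the two factors.

For $u\in P$ define the following subsets of $V'$:
\[
 B_u=\bigcup_{g\in N(u)}D_g,\qquad
 E_u=\{h\in B_u:N(h)\cap B_u\ne\varnothing\},\qquad
 C_u=B_u\setminus(E_u\cup D_u).
\]
They do not depend on the frame in $H$. By \eqref{dom}, $V'=N[D_u]\cup B_u$, and
hence
\begin{equation}\label{cover}
 V'=N[D_u]\cup E_u\cup C_u.
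\end{equation}
For $X\subseteq V'$ put
\[
 e(X)=\sum_{u\in P}|E_u\cap X|,\qquad c(X)=\sum_{u\in P}|C_u\cap X|,\qquad
 j(X)=|\{u\in P:C_u\cap X\ne\varnothing\}|.
\]
The sets $N(u)$, $u\in P$, are disjoint with union $M$, so
\begin{equation}\label{ec}
 e(X)+c(X)\le\sum_{u\in P}|B_u\cap X|\le d(M,X).
\end{equation}

Let $s=\gamma_H(R')$. Choose vertices $h_1,\dots,h_s$ dominating $R'$, and a
partition of $R'$ into \emph{cells} $\pi_i\subseteq N[h_i]$. These vertices
together with $P'\cup Q'$ dominate $H$, so $s\ge\gamma'-p'-q'$. Put
\[
 J=\sum_{i=1}^s j(\pi_i),\qquad K_k=k(\gamma-p)-\varphi_k\quad(k=1,2,3).
\]

\subsection*{Dominating $G$}

\begin{lemma}\label{clean}
If $u\in P$ and $h\in C_u$, then $D^h\setminus P$ dominates $N[u]$.
\end{lemma}

\begin{proof}
Since $h\in B_u$, the set $D^h$ contains a neighbor of $u$, and that neighbor is
not in $P$. Now let $g\in N(u)$. We have $D_g\subseteq B_u$, and $h$ has no
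neighbor in $B_u$, so $h\notin N(D_g)$. By \eqref{dom} there is
$x\in D^h\cap N[g]$. If $x\in P$, then $g\in N[x]\cap N[u]$ forces $x=u$. This
contradicts $h\notin D_u$.
\end{proof}

\begin{lemma}\label{rows}
If $k\in\{1,2,3\}$ and $K_k\ge0$, then
\begin{equation}\label{cells}
 (\gamma'-p'-q')K_k\le k\,d(V\setminus P,R')+d(W,M'\cup L'\cup R')-kJ.
\end{equation}
Also, for every $h\in V'$ and $t\in[3/2,2]$,
\begin{equation}\label{single}
 K_3+\gamma-p-(2-t)\rho\le4d(V\setminus P,\{h\})+t\,d(W,N(h))-4c(\{h\}).
\end{equation}
\end{lemma}

\begin{proof}
For $X\subseteq V'$ let
\[
 A_X=\bigcup_{h\in X}(D^h\setminus P),\qquad S_X=\{g\in W:X\subseteq N(D_g)\}.
\]
No vertex of $P$ dominates a vertex of $W$, so \eqref{dom} shows that $A_X$
dominates $W\setminus S_X$. By Lemma~\ref{clean}, $A_X$ also dominates $N[u]$ for
the $j(X)$ vertices $u\in P$ with $C_u\cap X\neq\varnothing$. Adding the other
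$p-j(X)$ vertices of $P$, and a smallest set dominating $S_X$, we obtain a
dominating set of $G$. Therefore
\begin{equation}\label{row}
 \gamma-p\le d(V\setminus P,X)+\gamma_G(S_X)-j(X).
\end{equation}
For $X=\{h\}$ we have $j(X)=c(X)$ and $|S_X|\le d(W,N(h))$. Multiplying
\eqref{row} by $4$ and applying \eqref{t} gives \eqref{single}.

For $X=\pi_i$, inequalities \eqref{row} and \eqref{k} give
\begin{equation}\label{onecell}
 K_k\le k\,d(V\setminus P,\pi_i)+|S_{\pi_i}|-k\,j(\pi_i).
\end{equation}
Fix $g\in W$ and let $I=\{i:g\in S_{\pi_i}\}$. No vertex of $P'\cup Q'$ dominates
a vertex of $R'$. Hence $D_g\setminus(P'\cup Q')$ together with
$\{h_i:i\notin I\}$ dominates $R'$. By the definition of $s$, it follows that
$|I|\le|D_g\setminus(P'\cup Q')|$. Summing over $g\in W$ gives
$\sum_i|S_{\pi_i}|\le d(W,M'\cup L'\cup R')$. Now sum \eqref{onecell} over $i$,
and use $s\ge\gamma'-p'-q'$ and $K_k\ge0$.
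\end{proof}

\subsection*{Dominating $H$}

A pair $(u,u')\in P\times P'$ has \emph{type I} if it belongs to $D$. It has
\emph{type II} if it does not belong to $D$ and $d(N(u),N(u'))>0$. Otherwise it
has \emph{type III}. The types are unchanged when the factors are exchanged.
Define
\[
 \beta(u,u')=
 \begin{cases}
  1/2&\text{if $(u,u')$ has type II},\\
  1&\text{if $(u,u')$ has type III and $u'\notin N[D_u]$},\\
  0&\text{otherwise},
 \end{cases}
\]
and let $\beta$ be the sum of these numbers over $P\times P'$.

\begin{lemma}\label{columns}
For every $\theta\in[0,1/2]$,
\begin{equation}\label{col}
\begin{split}
 p\gamma'\le{}&d(P,V')+\beta+\tfrac12d(M,M')+\tfrac12\bigl(e(W')+c(W')\bigr)\\
 &+\theta\bigl(J+c(Q'\cup L')\bigr)+\bigl(\tfrac12-\theta\bigr)p\rho'.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Fix $u\in P$. Let $P'_u$ be the set of $u'\in P'$ for which $(u,u')$ has type II,
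and put
\[
 Y=(E_u\cap W')\cup(B_u\cap M')\cup P'_u,\qquad C=C_u\cap W'.
\]
We claim that every isolated vertex of $H[Y]$ lies in $N[D_u]$.
\begin{itemize}
\item A vertex of $E_u\cap W'$ has a neighbor in $E_u$. That neighbor is not in
$P'$, so it lies in $Y$.
\item A vertex of $P'_u$ has a neighbor in $B_u\cap M'$, by the definition of
type II.
\item A vertex $h\in B_u\cap M'$ has a neighbor $u'\in P'$, and
$d(N(u),N(u'))>0$. Either $(u,u')$ has type I, in which case $h\in N[D_u]$, or it
has type II, in which case $u'\in Y$.
\end{itemize}
This proves the claim. By Ore's theorem, $D_u$ together with at most $|Y|/2$
further vertices dominates $Y$. By \eqref{cover}, a vertex outside $N[D_u]\cup Y$
either lies in $C$ or is a vertex $u'\in P'$ with $\beta(u,u')=1$. Consequently
\begin{equation}\label{onecol}
 \gamma'\le|D_u|+\tfrac12|E_u\cap W'|+\tfrac12|B_u\cap M'|
 +\sum_{u'\in P'}\beta(u,u')+\gamma_H(C).
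\end{equation}

Let $T_u$ be the number of cells that meet $C$, plus $|C\cap(Q'\cup L')|$. Each
cell is dominated by one vertex, so $\gamma_H(C)\le T_u$. Also
$\gamma_H(C)\le|C|$ and $2\gamma_H(C)\le|C|+\rho'$, by \eqref{k} for $H$. Adding
these three inequalities with weights $\theta$, $\theta$ and $\frac12-\theta$
gives
\[
 \gamma_H(C)\le\tfrac12|C|+\theta T_u+\bigl(\tfrac12-\theta\bigr)\rho'.
\]
Substitute this into \eqref{onecol} and sum over $u\in P$. Since
$\sum_uT_u=J+c(Q'\cup L')$, and $\sum_u|B_u\cap M'|\le d(M,M')$ by \eqref{ec}, we
obtain \eqref{col}.
\end{proof}

\subsection*{Combining the two factors}

For $k\in\{2,3\}$ define
\[
\begin{split}
 Z_k={}&(k+1)\,d(W,W')+d(W,M')+(2k+1)\,d(M,W')\\
 &-(k+1)\bigl(e(W')+c(W')\bigr)-k\bigl(J+c(Q'\cup L')\bigr).
\end{split}
\]
Let $Z'_k$ be its mirror image. In particular, the first three terms of $Z'_k$ are
$(k+1)\,d(W,W')+d(M,W')+(2k+1)\,d(W,M')$.

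\begin{lemma}\label{master}
For $k\in\{2,3\}$,
\[
 (2k+2)|D|\ge(2k+2)(p\gamma'+p'\gamma-pp')-p\rho'-p'\rho+Z_k+Z'_k.
\]
\end{lemma}

\begin{proof}
Let $\beta'$ be the mirror image of $\beta$. We first show that
\[
 d(P,P')+\beta+\beta'\le pp'.
\]
A pair of type I or II contributes exactly $1$ to the left side. A pair $(u,u')$
of type III contributes at most $1$, because by \eqref{dom} we cannot have both
$u'\notin N[D_u]$ and $u\notin N[D^{u'}]$. This proves the inequality. Since
\[
 |D|=d(P,V')+d(V,P')-d(P,P')+d(M,M')+d(M,W')+d(W,M')+d(W,W'),
\]
it follows that
\[
 d(P,V')+d(V,P')+\beta+\beta'+d(M,M')
 \le|D|+pp'-d(M,W')-d(W,M')-d(W,W').
\]
Add \eqref{col} to its mirror image, both with $\theta=k/(2k+2)$, and apply the
last inequality. Multiplying by $2k+2$ and rearranging gives the lemma.
\end{proof}

\section{Proof of Theorem~\ref{three}}

\subsection*{Proof of \eqref{A}}
Let $P$ be a maximum packing of $G$, and let $Q=P'=Q'=\varnothing$. Then
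$R'=W'=V'$, $M'=L'=\varnothing$, $\beta=0$ and $K_1=\gamma-\rho\ge0$. By
\eqref{col} with $\theta=1/2$ and \eqref{ec},
\[
 2\rho\gamma'\le2d(P,V')+d(M,V')+J.
\]
By \eqref{cells} with $k=1$,
\[
 (\gamma-\rho)\gamma'\le d(M,V')+2d(W,V')-J.
\]
The sum of these inequalities is $(\gamma+\rho)\gamma'\le2|D|$.

\subsection*{A reduction}
Put $x=\rho/\gamma$ and $x'=\rho'/\gamma'$. If $x\ge1/2$, then
\[
 \frac{1+x}{2}\ge\frac34\qquad\text{and}\qquad
 \frac{1+x}{2}\ge\frac{4+x}{6}\ge\frac{4+x+x'-2xx'}{6},
\]
so \eqref{A} implies both \eqref{B} and \eqref{C}. These two inequalities are
symmetric in $G$ and $H$, so we may assume from now on that $\rho\le\gamma/2$ and
$\rho'\le\gamma'/2$. For every frame we then have
\[
 K_2\ge2\gamma-3\rho\ge0,\qquad K_3\ge2\gamma-4\rho\ge0,
\]
using $p\le\rho$ and $\varphi\le\gamma+\rho$. The same holds in $H$. Thus
\eqref{cells} and its mirror image apply.

\subsection*{Proof of \eqref{B}}
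Let $P$ and $P'$ be maximum packings, and let $Q=Q'=\varnothing$. Then $R'=W'$ and
$L'=\varnothing$. By \eqref{ec} and then \eqref{cells},
\[
 Z_2\ge3d(W,W')+d(W,M')+2d(M,W')-2J\ge(\gamma'-\rho')(2\gamma-3\rho).
\]
Likewise $Z'_2\ge(\gamma-\rho)(2\gamma'-3\rho')$. Lemma~\ref{master} now gives
\begin{align*}
 6|D|&\ge6(\rho\gamma'+\rho'\gamma)-8\rho\rho'
 +(\gamma'-\rho')(2\gamma-3\rho)+(\gamma-\rho)(2\gamma'-3\rho')\\
 &=4\gamma\gamma'+\rho\gamma'+\rho'\gamma-2\rho\rho'.
\end{align*}

\subsection*{Proof of \eqref{C}}
Choose $(P,Q)$ and $(P',Q')$ independently, using Lemma~\ref{random} in $G$ and in
$H$. Let $t'$ be the weight function for $H$. The numbers $p,q,p',q'$ and $K_3$
are constants, and the set $D$ is fixed. Define the random variable
\[
 \Lambda=4d(W,W')+d(W,M')+3d(M,R')+4d(M,Q')-3J-4c(Q').
\]

\emph{Step 1: a lower bound on $\EE\Lambda$.}
Take \eqref{cells} with $k=3$, and add \eqref{single} for every $h\in Q'$, with
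$t=t'(h)$. Using Lemma~\ref{random}(ii) on the left side and
$W'=Q'\sqcup L'\sqcup R'$ on the right side, we get
\[
 (\gamma'-p')K_3+q'(\gamma-p)-p'\rho
 \le\Lambda-3d(W,L')+\sum_{h\in Q'}t'(h)\,d(W,N(h)).
\]
Condition on $(P,Q)$, which fixes $W$. The last sum equals
\[
 \sum_{z\in V'}d(W,\{z\})\sum_{h\in Q'\cap N(z)}t'(h).
\]
By independence and Lemma~\ref{random}(iii), its conditional expectation is at
most that of $3d(W,L')$. Hence
\begin{equation}\label{lam}
 \EE\Lambda\ge(\gamma'-p')K_3+q'(\gamma-p)-p'\rho.
\end{equation}

\emph{Step 2: $\EE Z_3\ge\EE\Lambda$.}
By the definitions, and by \eqref{ec} applied to $R'$, $Q'$ and $L'$,
\begin{align*}
 Z_3-\Lambda
 &=4d(M,R')+3d(M,Q')+7d(M,L')-4e(W')-4c(W')+c(Q')-3c(L')\\
 &\ge3e(L')-e(Q').
\end{align*}
Again condition on $(P,Q)$, and fix $u\in P$. The set $E_u$ is then fixed, and
each of its vertices has a neighbor in $E_u$. Since $t'\ge3/2$,
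Lemma~\ref{random}(iii) gives
\[
 \EE|E_u\cap Q'|\le\sum_{z\in E_u}\EE|Q'\cap N(z)|
 \le2\sum_{z\in E_u}\Pr(z\in L')=2\,\EE|E_u\cap L'|.
\]
Summing over $u$ and averaging over $(P,Q)$ gives $\EE e(Q')\le2\,\EE e(L')$.
Therefore $\EE Z_3\ge\EE\Lambda$.

\emph{Step 3: conclusion.}
By Step 2, the right side of \eqref{lam} is a lower bound on $\EE Z_3$, and its
mirror image is a lower bound on $\EE Z'_3$. By Lemma~\ref{random}(i) we have
$K_3+q=3\gamma-5p$, and similarly in $H$. Adding the two bounds gives
\begin{align*}
 \EE(Z_3+Z'_3)
 &\ge(\gamma'-p')(3\gamma-5p)+(\gamma-p)(3\gamma'-5p')-p'\rho-p\rho'\\
 &=6\gamma\gamma'-8p\gamma'-8p'\gamma+10pp'-p'\rho-p\rho'.
\end{align*}
Taking expectations in Lemma~\ref{master} with $k=3$, we obtain
\[
 8|D|\ge6\gamma\gamma'+2pp'-2p\rho'-2p'\rho
 =6\gamma\gamma'-2\rho\rho'+2(\rho-p)(\rho'-p').
\]
Since $p\le\rho$ and $p'\le\rho'$, the last term is nonnegative. This proves
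\eqref{C}, and completes the proofs of Theorems~\ref{three} and~\ref{main}.\qed

\end{document}
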